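\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cf}{\mathfrak{f}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\ud}{\underline{D}}
\newcommand{\tl}{\tilde{\ell}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
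\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Congruences in the $\mu$-ordinary setting via $p$-curvature]
{Congruences between $p$-adic differential operators in the $\mu$-ordinary setting, via $p$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eischen and Mantovan on the existence of, and congruences between, $p$-adic differential operators over the $\mu$-ordinary locus of a unitary Shimura variety. The congruences modulo all powers of $p$ follow from one identity between vector fields modulo $p$, which we read off from the $p$-curvature of the Gauss--Manin connection. No Serre--Tate coordinates, expansion principle, density theorem, or formal group action is needed.

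We also determine exactly when the congruences hold. If $p$ does not split completely in the totally real field, the original statement requires an additional condition on the weights.
\end{abstract}

\maketitle

\section{Introduction}

Differential operators are one of the main sources of $p$-adic families of automorphic forms, and hence of $p$-adic $L$-functions. The model is the operator $\theta=q\,d/dq$ on modular forms. Its $k$th power multiplies the $n$th Fourier coefficient by $n^k$, so congruent exponents give congruent operators. N.~Katz extended this observation to Hilbert modular forms in \cite{KatzCM}. For unitary groups, which in general have no $q$-expansions, E.~Eischen, J.~Fintzen, E.~Mantovan, and I.~Varma obtained the analogous congruences from Serre--Tate expansions at ordinary points \cite{EFMV}.

The ordinary locus is often empty. In \cite{EM}, Eischen and Mantovan work instead over the $\mu$-ordinary locus, where they construct operators $\Theta^\lambda$ and establish congruences between them for a class of weights $\lambda$ that they call \emph{simple}. (E.~de Shalit and E.~Goren study related operators in \cite{dSG}.) The construction in \cite{EM} relies on a density theorem for automorphic forms. The congruences rely on an expansion principle, on B.~Moonen's description of the local moduli as a cascade of Barsotti--Tate groups \cite{Moonen}, and on a comparison of that cascade with the Kodaira--Spencer isomorphism.

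A second approach is due to A.~Graham, P.~van Hoften, and S.~Howe \cite[Theorem A and Corollary 1.2.7]{GHH}, following \cite{Howe}. They construct an action of a $p$-divisible formal group on the Igusa tower, identify its derivative with the differential operators, and apply $p$-adic Fourier theory. Their results go well beyond those of \cite{EM}.

Both approaches integrate certain vector fields to a formal group, locally in the first case and globally in the second. The purpose of this paper is to show that the congruences do not require this step. It is enough to know that the vector fields commute and to know their $p$th powers modulo $p$. Both facts follow from a short calculation in de Rham cohomology.

\subsection{Main results and plan of the paper}

Section \ref{sec-prelim} recalls the objects needed to state the theorem, including the space $V$ of functions on the $\mu$-ordinary Igusa tower and the subspace $V^N$ of $p$-adic automorphic forms. Apart from the existence of the tower, the proof uses only the standard properties of de Rham cohomology and Dieudonn\'e crystals listed there.

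Section \ref{sec-fields} is the heart of the paper. For each $p$-adic embedding $\tau$ of the CM field, we define a square matrix of vector fields $\theta_{\tau,ij}$ on the tower. Writing $\sigma$ for Frobenius, we prove that they commute and that
\begin{equation}\label{eq-key}
\theta_{\tau,ij}^{\,p}\equiv\theta_{\sigma\tau,ij}\mod p.
\end{equation}

In Section \ref{sec-ops}, we define $\Theta^\lambda$ by a closed formula. For simple $\lambda$, it is a product of minors of these matrices, up to a constant. The congruences then follow from \eqref{eq-key} in the same way that Euler's theorem follows from Fermat's little theorem.

\begin{thm}[Rough form of Theorems \ref{thm-exist} and \ref{thm-cong}]
Every sum-symmetric weight $\lambda$ gives a differential operator $\Theta^\lambda$ on $V$, which preserves $V^N$, raises weights by $\lambda$, and extends the $p$-adic Maass--Shimura operators. If $\lambda$ and $\lambda'$ are simple, are congruent modulo $p^m$, define the same character modulo $p$, and satisfy the size conditions of \cite{EM}, then $\Theta^\lambda\equiv\Theta^{\lambda'}\bmod p^{m+1}$.
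\end{thm}

Section \ref{sec-sharp}, which is not needed for this theorem, shows that the condition on characters cannot be removed and records the consequence for families.

\subsection{A subtlety arising in residue degree greater than one}\label{sec-subtle}

The congruence is stated in \cite[Theorem 6.3.10]{EM} under the hypothesis $\lambda\equiv\lambda'\bmod p^m(p-1)$. This implies our congruence hypotheses when $p$ splits completely in the totally real field, for instance for every imaginary quadratic field. It also implies them, for any unramified $p$, when the weights are constant along $\sigma$-orbits of embeddings.

For arbitrary simple weights, however, that statement is false, because \eqref{eq-key} moves $\tau$ to $\sigma\tau$ (Example \ref{ex}). Proposition \ref{prop-sharp} shows that, among the pairs of weights allowed in \cite{EM}, the congruence fails for every pair not covered by our theorem, except when both operators are divisible by $p^{m+1}$ for a trivial reason. Thus we prove the congruence of \cite{EM} in all the cases in which it is true.

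\subsection{Acknowledgement of earlier ideas}

Formula \eqref{eq-katz} below is a case of Katz's relation between $p$-curvature and the Kodaira--Spencer map \cite[Theorem 3.2]{KatzPC}, and Lemma \ref{lem-hoch} goes back to G.~Hochschild \cite{Hoch}. We include proofs of both. Goren and de Shalit use the integrability and the $p$-curvature of the Gauss--Manin connection to show that certain subbundles of the tangent bundle of a unitary Shimura variety are closed under brackets and $p$th powers \cite{GdS}. They also exhibit the shift by $\sigma$ on Hilbert modular varieties, using $q$-expansions. M.~Ortiz proves $p$th power relations similar to \eqref{eq-key} for mod $p$ theta operators on flag spaces \cite{Ortiz}.

The expression of $\Theta^\lambda$ through minors appears, in Serre--Tate coordinates, in \cite{EFMV}. A coordinate-free construction of the operators on the Igusa tower, together with their bracket relations, is given in \cite{GHH}; Proposition \ref{prop-comm} and Theorem \ref{thm-exist} are in the same spirit. The idea of iterating an operator $p$-adically by starting from a congruence modulo a fixed power of $p$ is used in \cite{AI,GPR}.

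\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}

Fix an odd prime $p$. Let $\F=\overline{\F}_p$, let $\W$ be its ring of Witt vectors, and let $\sigma$ be the Frobenius of $\W$. Let $F$ be a CM field in which $p$ is unramified, with maximal totally real subfield $F_0$. Frobenius $\tau\mapsto\sigma\tau$ and complex conjugation $\tau\mapsto\tau^*$ are commuting permutations of $\T=\Hom(\CO_F,\W)$. Let $\T_0\subset\T$ contain one member of each pair $\{\tau,\tau^*\}$. Let $h_\tau$ be the least $h\geq1$ with $\sigma^h\tau\in\{\tau,\tau^*\}$. It is the residue degree of the prime of $F_0$ determined by $\tau$, and we set $q_\tau=p^{h_\tau}$.

\subsection{Shimura varieties and de Rham cohomology}

Let $\Sh/\W$ be the smooth model \cite[Section 5]{Kottwitz} of a unitary Shimura variety of PEL type, of neat level hyperspecial at $p$. Let $\CA$ be the universal abelian scheme, with a fixed prime-to-$p$ polarization. We take the algebra in the PEL datum to be $F$. For a central simple $F$-algebra $B$ split above $p$, one replaces $\CA[p^\infty]$ and its cohomology by their images under a self-adjoint idempotent of rank one in $\CO_B\otimes\Z_p$, and nothing else changes.

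Write $H=H^1_{\mathrm{dR}}(\CA/\Sh)=\bigoplus_\tau H_\tau$, with Hodge subbundle $\omega=\bigoplus_\tau\omega_\tau$ and Gauss--Manin connection $\nabla$. Let $n$ be the rank of $H_\tau$ and $\cf(\tau)$ the rank of $\omega_\tau$. We use the same letters for pullbacks. A \emph{chart} is an affine formal scheme $\Spf R$, pro-\'etale over the $p$-adic completion of $\Sh$, with \'etale coordinates $t_1,\dots,t_d$. We write $\partial_k=\partial/\partial t_k$, and $\phi$ for the $\sigma$-linear lift of Frobenius to $R$ with $\phi(t_k)=t_k^p$. The following facts are standard.

\begin{enumerate}
\item[(A)] The connection $\nabla$ is integrable and preserves each $H_\tau$. The polarization gives a perfect, alternating, horizontal pairing $\langle\,,\rangle$ on $H$. We have $\omega^\perp=\omega$, and $\langle H_\tau,H_{\tau'}\rangle=0$ unless $\tau'=\tau^*$.

\item[(B)] \cite[Proposition 2.3.5.2]{Lan} The symmetric bilinear map $(x,y)\mapsto\langle x,\nabla y\rangle$ on $\omega$ induces the Kodaira--Spencer isomorphism
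\[\textstyle\bigoplus_{\tau\in\T_0}\omega_\tau\otimes\omega_{\tau^*}\xrightarrow{\ \sim\ }\Omega^1.\]
In particular, a vector field $\delta$ with $\nabla_\delta\,\omega\subset\omega$ is zero, and likewise modulo $p$.

\item[(C)] \cite{BBM,KatzDwork} On a chart, $H$ is the value of the Dieudonn\'e crystal of $\CA[p^\infty]$. It carries a $\phi$-linear Frobenius $\Phi$ with
\[\Phi(\omega)\subset pH,\qquad\langle\Phi x,\Phi y\rangle=p\,\phi\langle x,y\rangle,\qquad
\nabla(\Phi x)=\sum_k\Phi(\nabla_{\partial_k}x)\otimes d(t_k^p).\]
\end{enumerate}

It follows that
\begin{equation}\label{eq-span}
H\text{ is spanned by }\Phi(H)\text{ and }p^{-1}\Phi(\omega).
\end{equation}
Indeed, locally choose a basis $y_a$ of $\omega$ and elements $x_a\in H$ with $\langle y_a,x_b\rangle=\delta_{ab}$. The elements $p^{-1}\Phi y_a$ and $\Phi x_a$ have an invertible Gram matrix $\left(\begin{smallmatrix}0&1\\-1&*\end{smallmatrix}\right)$, so they form a basis.

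\subsection{The $\mu$-ordinary Igusa tower}

Let $\X/\W$ be the canonical lift of the $\mu$-ordinary Barsotti--Tate group \cite[1.2.3 and 2.3.10]{Moonen}. Its contravariant Dieudonn\'e module $M$ has a standard basis $\epsilon_{\tau,i}$, for $\tau\in\T$ and $1\leq i\leq n$, which we number so that
\[\Phi\epsilon_{\tau,i}=\begin{cases}p\,\epsilon_{\sigma\tau,i}&\text{if }i\leq\cf(\tau),\\ \epsilon_{\sigma\tau,i}&\text{if }i>\cf(\tau).\end{cases}\]
The $\epsilon_{\tau,i}$ with $i\leq\cf(\tau)$ span the Hodge submodule.

Let $\CS$ be the formal $\mu$-ordinary locus of $\Sh$. Over $\CS$, the group $\CA[p^\infty]$ has a filtration by Barsotti--Tate subgroups with isoclinic quotients of decreasing slopes (\cite[Proposition 2.1.9]{Moonen}, \cite[Section 3]{Mantovan}). The \emph{Igusa tower} $\Ig\to\CS$ parametrizes isomorphisms $\X\cong\gr\CA[p^\infty]$ respecting the additional structures. It is a profinite \'etale torsor under $\Gamma=\Aut(\X)$. Set
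\[V=H^0(\Ig,\CO_{\Ig}).\]
This ring is $p$-adically complete and has no $p$-torsion. A function in $V$ that vanishes modulo $p$ on every chart lies in $pV$.

The group $\Gamma$ acts on $\Lie(\X)_\tau$, in the basis dual to $\epsilon_{\tau,1},\dots,\epsilon_{\tau,\cf(\tau)}$, by matrices $(g_{\tau,ij})$. Let $T$ (respectively, $N$) be the subgroup on which all these matrices are diagonal (respectively, unipotent upper triangular). The space of \emph{$p$-adic automorphic forms} is $V^N$, and $V^N[\chi]$ denotes the eigenspace of a character $\chi$ of $T$.

Locally on $\Ig$, lift the basis of $\gr H_\tau^\vee$ dual to the $\epsilon_{\tau,i}$ to a basis $b_{\tau,1},\dots,b_{\tau,n}$ of $H_\tau^\vee\subset H^\vee$. Set
\[r_\tau=\min_{j}\ \min\{\cf(\sigma^j\tau),\cf(\sigma^j\tau^*)\},\]
so that $r_\tau=r_{\sigma\tau}=r_{\tau^*}$.

\begin{lem}\label{lem-frame}
The functionals $b_{\tau,i}$ have the following properties.
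\begin{enumerate}
\item Each $b_{\tau,i}$ is well defined and horizontal modulo the span of the $b_{\tau,j}$ with $j<i$.
\item The $b_{\tau,i}$ with $i\leq\cf(\tau)$ restrict to a basis of $\omega_\tau^\vee$. Their common kernel $U_\tau\subset H_\tau$ is a horizontal complement to $\omega_\tau$, defined over $\CS$.
\item For $i\leq r_\tau$, the functional $b_{\tau,i}$ is globally defined and horizontal, and $b_{\sigma\tau,i}(\Phi x)=p\,\phi(b_{\tau,i}(x))$ on every chart.
\end{enumerate}
\end{lem}

\begin{proof}
The Dieudonn\'e functor is exact and respects $\nabla$, $\Phi$, and Hodge submodules \cite{BBM}. So $H_\tau^\vee$ is filtered over $\CS$ by horizontal subbundles, with the largest slope at the bottom. Over $\Ig$, we have $\gr H=M\otimes\CO_{\Ig}$ compatibly with these structures, and the $\epsilon_{\tau,i}$ are horizontal.

The slope of $\epsilon_{\tau,i}$ is the proportion of $\tau'$ in the $\sigma$-orbit of $\tau$ with $\cf(\tau')\geq i$. It is nonincreasing in $i$, which gives (1). It drops strictly after $i=\cf(\tau)$, so $U_\tau$ is a step of the filtration, which gives (2). It equals $1$ for $i\leq r_\tau$. These $b_{\tau,i}$ therefore lie in the bottom step and involve no choice of lift, which gives (3).
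\end{proof}

\subsection{Automorphic weights}

A \emph{weight} is a tuple of integers $\lambda=(\lambda_{\tau,i})$, with $\tau\in\T$ and $1\leq i\leq\cf(\tau)$. It defines the character $\lambda(g)=\prod g_{\tau,ii}^{\lambda_{\tau,i}}$ of $TN$. We set $\lambda_{\tau,i}=0$ for $i>\cf(\tau)$. The next definition restates \cite[Section 2.3 and Definition 6.3.5]{EM}.

\begin{defi}
A weight $\lambda$ is \emph{sum-symmetric} if each $\lambda_\tau$ is a partition and $|\lambda_\tau|=|\lambda_{\tau^*}|$. Its \emph{depth} is $e=\sum_{\tau\in\T_0}|\lambda_\tau|$. It is \emph{simple} if, in addition, $\lambda_\tau=\lambda_{\tau^*}$ and this partition has at most $r_\tau$ nonzero parts, for every $\tau$.
\end{defi}

We write $c_{\tau,k}(\lambda)=\lambda_{\tau,k}-\lambda_{\tau,k+1}$ for the number of columns of height $k$ in the Young diagram of $\lambda_\tau$.

\section{Vector fields on the $\mu$-ordinary Igusa tower}\label{sec-fields}

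Throughout this section, we work over $\Ig$, and the indices attached to $\tau$ or $\tau^*$ are at most $r_\tau$.

\subsection{Definition and commutativity}

Define $u_{\tau,i}\in H$ by $\langle x,u_{\tau,i}\rangle=b_{\tau,i}(x)$, and define a horizontal endomorphism $\nu_{\tau,ij}$ of $H$ by
\[\nu_{\tau,ij}(y)=b_{\tau^*,j}(y)\,u_{\tau,i}+b_{\tau,i}(y)\,u_{\tau^*,j}.\]

\begin{lem}\label{lem-nu}
We have $\nu_{\sigma\tau,ij}\circ\Phi=p\,\Phi\circ\nu_{\tau,ij}$ on every chart, and the product of any two of the $\nu_{\tau,ij}$ is zero.
\end{lem}

\begin{proof}
By (C) and Lemma \ref{lem-frame}(3),
\[\langle\Phi x,\Phi u_{\tau,i}\rangle=p\,\phi(b_{\tau,i}(x))=\langle\Phi x,u_{\sigma\tau,i}\rangle.\]
So $\Phi u_{\tau,i}=u_{\sigma\tau,i}$ by \eqref{eq-span}, and the first claim follows from Lemma \ref{lem-frame}(3). Choose $s\geq1$ such that $\sigma^s$ fixes every element of $\T$. Then $a=\langle u_{\tau,i},u_{\tau',j}\rangle$ satisfies $a=p^s\phi^s(a)$, so $a=0$. Thus each $b_{\tau',j}$ kills each $u_{\tau,i}$, which gives the second claim.
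\end{proof}

\begin{defi}
Let $\theta_{\tau,ij}=\theta_{\tau^*,ji}$ be the vector field on $\Ig$ that corresponds under (B) to the functional $b_{\tau,i}\otimes b_{\tau^*,j}$ on $\omega_\tau\otimes\omega_{\tau^*}$.
\end{defi}

In other words, for all $x,y\in\omega$,
\[\langle x,\nabla_{\theta_{\tau,ij}}y\rangle=b_{\tau,i}(x)b_{\tau^*,j}(y)+b_{\tau^*,j}(x)b_{\tau,i}(y)=\langle x,\nu_{\tau,ij}\,y\rangle.\]
Since $\omega^\perp=\omega$, this says that
\begin{equation}\label{eq-preserve}
\nabla_{\theta_{\tau,ij}}-\nu_{\tau,ij}\quad\text{preserves }\omega.
\end{equation}
Commutators and powers of operators that preserve $\omega$ again preserve $\omega$. Both propositions of this section come from this remark.

\begin{prop}\label{prop-comm}
The vector fields $\theta_{\tau,ij}$ commute with one another.
\end{prop}

\begin{proof}
Let $\theta_1,\theta_2$ be two of them, with associated endomorphisms $\nu_1,\nu_2$. The $\nu_a$ are horizontal, their products vanish, and $\nabla$ is integrable. Hence
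\[[\nabla_{\theta_1}-\nu_1,\nabla_{\theta_2}-\nu_2]=\nabla_{[\theta_1,\theta_2]}.\]
This operator preserves $\omega$, so $[\theta_1,\theta_2]=0$ by (B).
\end{proof}

\subsection{The $p$-curvature of the Gauss--Manin connection}

\begin{lem}[Hochschild]\label{lem-hoch}
If $\theta$ is a derivation of a commutative ring without $p$-torsion, then every element $t$ satisfies
\[\theta^{p-1}(t^{p-1}\theta t)\equiv t^{p-1}\theta^pt-(\theta t)^p\mod p.\]
\end{lem}

\begin{proof}
The left side is $p^{-1}\theta^p(t^p)$, and Leibniz's rule gives
\[\theta^p(t^p)=\sum_{k_1+\dots+k_p=p}\frac{p!}{k_1!\cdots k_p!}\,(\theta^{k_1}t)\cdots(\theta^{k_p}t).\]
The tuples with an entry equal to $p$ contribute $p\,t^{p-1}\theta^pt$, and $(1,\dots,1)$ contributes $p!\,(\theta t)^p$. The other tuples have coefficients divisible by $p$ and form orbits of size $p$ under cyclic permutation, so they contribute a multiple of $p^2$. Now divide by $p$ and use $(p-1)!\equiv-1$.
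\end{proof}

\begin{prop}\label{prop-frob}
We have $\theta_{\tau,ij}^{\,p}\equiv\theta_{\sigma\tau,ij}\bmod p$.
\end{prop}

\begin{proof}
Write $\theta,\nu$ for $\theta_{\tau,ij},\nu_{\tau,ij}$, and $\theta',\nu'$ for $\theta_{\sigma\tau,ij},\nu_{\sigma\tau,ij}$. We work on a chart, and all congruences are modulo $p$. By Leibniz's rule, $\theta^p$ is a derivation of $R/p$, and the $p$-curvature $\psi=(\nabla_\theta)^p-\nabla_{\theta^p}$ is a linear endomorphism of $H/p$. We claim that
\begin{equation}\label{eq-katz}
\psi\equiv-\nu'.
\end{equation}
It suffices to check this on the generators in \eqref{eq-span}.

For $x\in H$, the section $\Phi x$ is horizontal modulo $p$ by (C), so $\psi(\Phi x)\equiv0$. Also $\nu'(\Phi x)=p\,\Phi(\nu x)\equiv0$.

Now let $z=p^{-1}\Phi y$ with $y\in\omega$. By (C), we have $\nabla z=\sum_kw_k\otimes t_k^{p-1}dt_k$, where the sections $w_k=\Phi(\nabla_{\partial_k}y)$ are horizontal modulo $p$. Lemma \ref{lem-hoch} therefore gives
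\[\psi(z)\equiv\sum_k\Bigl(\theta^{p-1}(t_k^{p-1}\theta t_k)-t_k^{p-1}\theta^pt_k\Bigr)w_k
\equiv-\sum_k(\theta t_k)^p\,w_k\equiv-\Phi(\nabla_\theta y).\]
By \eqref{eq-preserve}, the section $\nabla_\theta y-\nu y$ lies in $\omega$, which $\Phi$ kills modulo $p$. So $\psi(z)\equiv-\Phi(\nu y)=-\nu'z$ by Lemma \ref{lem-nu}. This proves \eqref{eq-katz}.

Since $\nu$ commutes with $\nabla_\theta$ and $\nu^2=0$, we obtain
\[(\nabla_\theta-\nu)^p\equiv(\nabla_\theta)^p\equiv\nabla_{\theta^p}-\nu'.\]
Hence $\nabla_{\theta^p}-\nu'$ preserves $\omega/p$. So does $\nabla_{\theta'}-\nu'$. Subtracting and applying (B) gives $\theta^p\equiv\theta'$.
\end{proof}

\section{Differential operators and congruences}\label{sec-ops}

\subsection{Construction of the operators}

We first recall the $p$-adic Maass--Shimura operators that $\Theta^\lambda$ is required to extend. The definitions are those of \cite[Sections 2.3, 4.2, and 6.2]{EM}.

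The isomorphisms $\omega_\tau\cong H_\tau/U_\tau$ give a connection $D$ on $\omega$ over $\CS$. It induces connections, also denoted $D$, on $\Omega^1$ via (B) and on $\uo=\gr\omega$. For any bundle with connection $E$, iteration gives $D^e\colon E\to E\otimes(\Omega^1)^{\otimes e}$.

Let $\kappa$ be a weight that is \emph{dominant} for $\Gamma$, that is, nonincreasing on each block of indices with the same slope. Applying the Schur functor of weight $\kappa$ to $\uo$ gives a bundle with connection $\uo^\kappa$. Over $\Ig$, the horizontal basis $\epsilon_{\tau,i}$ of $\uo$ trivializes $\uo^\kappa$, so the highest weight coordinate $\ell^\kappa\colon\uo^\kappa\to\CO_{\Ig}$ is horizontal. A section $f$ of $\uo^\kappa$ is realized on the tower as the function $\Psi_\kappa(f)=\ell^\kappa(f)$.

Let $\lambda$ be sum-symmetric of depth $e$. The normalized Young symmetrizer defines a functional $\tl^\lambda$ on $(\Omega^1)^{\otimes e}$, as follows. For $k\leq\cf(\tau)$, put
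\[\xi_{\tau,k}=\sum_{w\in S_k}\sgn(w)\,b_{\tau,w(1)}\otimes\dots\otimes b_{\tau,w(k)}\in(\omega_\tau^\vee)^{\otimes k}.\]
Index the factors of $(\omega_\tau^\vee)^{\otimes|\lambda_\tau|}$ by the boxes of the Young diagram of $\lambda_\tau$, in reading order, and place $\xi_{\tau,k}$ on each column of height $k$. Pair the $j$th factor for $\tau$ with the $j$th factor for $\tau^*$, apply (B), and take the tensor product over $\tau\in\T_0$. The result is $\tl^\lambda$.

Finally, the Maass--Shimura operator is $\ud^\lambda_\kappa=\pi\circ D^e\colon\uo^\kappa\to\uo^{\kappa+\lambda}$. Here $\pi\colon\uo^\kappa\otimes(\Omega^1)^{\otimes e}\to\uo^{\kappa+\lambda}$ is the linear projection given by the Young symmetrizers, normalized by
\begin{equation}\label{eq-norm}
\ell^{\kappa+\lambda}\circ\pi=\ell^\kappa\otimes\tl^\lambda.
\end{equation}

\begin{thm}\label{thm-exist}
Let $\lambda$ be sum-symmetric of depth $e$. Then $\Theta^\lambda:=\tl^\lambda\circ D^e$ is the unique differential operator on $\CO_{\Ig}$ such that
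\begin{equation}\label{eq-inter}
\Theta^\lambda\circ\Psi_\kappa=\Psi_{\kappa+\lambda}\circ\ud^\lambda_\kappa
\end{equation}
on local sections of $\uo^\kappa$, for all dominant $\kappa$. It preserves $V^N$ and maps $V^N[\chi]$ into $V^N[\chi\lambda]$ for every character $\chi$ of $T$.
\end{thm}

\begin{proof}
The tensor $\xi_{\tau,k}$ is alternating in $b_{\tau,1},\dots,b_{\tau,k}$. By Lemma \ref{lem-frame}(1), it is therefore independent of the choice of lifts, and $g\in TN$ multiplies it by $g_{\tau,11}\cdots g_{\tau,kk}$. So $\tl^\lambda$ is defined on all of $\Ig$, and $g\tl^\lambda=\lambda(g)\tl^\lambda$. Since $D$ comes from $\CS$, it commutes with $\Gamma$. Hence $g\circ\Theta^\lambda=\lambda(g)\,\Theta^\lambda\circ g$, which proves the last assertion.

Since $\ell^\kappa$ is horizontal, $D^e\circ\ell^\kappa=(\ell^\kappa\otimes1)\circ D^e$. Applying $\tl^\lambda$ and \eqref{eq-norm} gives \eqref{eq-inter}. For $\kappa=0$, this relation prescribes $\Theta^\lambda$ on local sections of $\CO_\CS$. These values determine a differential operator on $\Ig$, because $\Ig\to\CS$ is pro-\'etale.
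\end{proof}

\begin{rmk}
Relation \eqref{eq-inter}, on global sections, is the property by which $\Theta^\lambda$ is defined on $V^N$ in \cite[Theorem 6.3.3]{EM}. So our operator restricts to that one. Because ours is defined on all of $V$ from the outset, there is nothing to extend by density.
\end{rmk}

\subsection{Congruences for simple weights}

By Proposition \ref{prop-comm}, the $\theta_{\tau,ij}$ generate a commutative subring $A\subset\End_\W(V)$. For $k\leq r_\tau$, set
\[\Delta_{\tau,k}=k!\,\det(\theta_{\tau,ij})_{1\leq i,j\leq k}\in A.\]
Note that $\Delta_{\tau^*,k}=\Delta_{\tau,k}$.

\begin{lem}\label{lem-minors}
If $\lambda$ is simple, then $\Theta^\lambda=\prod_{\tau\in\T_0}\prod_{k\leq r_\tau}\Delta_{\tau,k}^{c_{\tau,k}(\lambda)}$.
\end{lem}

\begin{proof}
If $v_1,\dots,v_e$ are vector fields that are horizontal for $D$, then by induction $(v_1\otimes\dots\otimes v_e)(D^ef)=v_e\cdots v_1f$. The $\theta_{\tau,ij}$ are horizontal by Lemma \ref{lem-frame}(3). A column of height $k$ in $\lambda_\tau=\lambda_{\tau^*}$ therefore contributes to $\Theta^\lambda$ the factor
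\[\sum_{w,w'\in S_k}\sgn(ww')\prod_{i=1}^k\theta_{\tau,w(i)w'(i)}=\Delta_{\tau,k}.\qedhere\]
\end{proof}

\begin{thm}\label{thm-cong}
Let $m\geq0$, and let $\lambda,\lambda'$ be simple weights. Suppose that, for all $\tau$ and $k$:
\begin{enumerate}
\item[(i)] $\lambda_{\tau,k}\equiv\lambda'_{\tau,k}\bmod p^m$;
\item[(ii)] $c_{\tau,k}(\lambda)$ and $c_{\tau,k}(\lambda')$ are either equal or both greater than $m$;
\item[(iii)] $\sum_{j=0}^{h_\tau-1}p^j\,(\lambda_{\sigma^j\tau,k}-\lambda'_{\sigma^j\tau,k})\equiv0\bmod(q_\tau-1)$.
\end{enumerate}
Then $\Theta^\lambda\equiv\Theta^{\lambda'}\bmod p^{m+1}$ on $V$, and hence on $V^N$.
\end{thm}

\begin{proof}
Let $I\subset A$ be the ideal of operators that map $V$ into $pV$. Then $p\in I$ and $I^{m+1}V\subset p^{m+1}V$. Fix $\tau$ and $k\leq r_\tau$. Write $h=h_\tau$ and $q=q_\tau$, and put
\[x_j=\Delta_{\sigma^j\tau,k},\qquad c_j=c_{\sigma^j\tau,k}(\lambda),\qquad c_j'=c_{\sigma^j\tau,k}(\lambda').\]
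By Lemma \ref{lem-minors}, it suffices to prove
\begin{equation}\label{eq-goal}
\prod_{j=0}^{h-1}x_j^{c_j}\equiv\prod_{j=0}^{h-1}x_j^{c'_j}\mod I^{m+1}.
\end{equation}
The $p$th power map is a ring endomorphism of $A/I$, so Proposition \ref{prop-frob} gives $x_j\equiv x_0^{p^j}\bmod I$. Since $x_h=x_0$, we have $x_0(x_0^{q-1}-1)\in I$. We may check \eqref{eq-goal} after localizing $A$ at a maximal ideal containing $I$.

If $x_0$ is not a unit, then $x_0^{q-1}-1$ is a unit, so every $x_j$ lies in $I$. By (ii), the two sides of \eqref{eq-goal} are then identical or both in $I^{m+1}$.

If $x_0$ is a unit, then so is every $x_j$, and $x_0^{q-1}\equiv1\bmod I$. By (i), we may form $y=\prod_jx_j^{(c_j-c'_j)/p^m}$. Modulo $I$, this is the power of $x_0$ with exponent $p^{-m}\sum_jp^j(c_j-c'_j)$, which is a multiple of $q-1$ by (iii). So $y\in1+I$. Since $p\in I$, it follows that $y^{p^m}\in1+I^{m+1}$, which is \eqref{eq-goal}.
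\end{proof}

\begin{rmk}\label{rmk-compare}
The hypotheses of \cite[Theorem 6.3.10]{EM} are $\lambda\equiv\lambda'\bmod p^m(p-1)$ and (ii). (We read the index $i-1$ there as $i+1$.) Suppose that $\lambda_\tau-\lambda'_\tau$ is constant along $\sigma$-orbits, as is automatic when $p$ splits completely in $F_0$. Then the sum in (iii) is $(\lambda_{\tau,k}-\lambda'_{\tau,k})(q_\tau-1)/(p-1)$, so those hypotheses imply (i)--(iii). For arbitrary simple weights, (i) and (iii) hold whenever $\lambda_\tau\equiv\lambda'_\tau\bmod p^m(q_\tau-1)$ for all $\tau$. Condition (iii) is the explicit form of the requirement that $\lambda$ and $\lambda'$ agree modulo $p$ as characters of $T$.
\end{rmk}

\section{Sharpness and $p$-adic families}\label{sec-sharp}

\subsection{Necessity of the condition on characters}

For simple $\lambda$, Lemma \ref{lem-minors} reads $\Theta^\lambda=\gamma_\lambda P_\lambda(\theta)$, where $P_\lambda$ is a product of minors and
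\[\gamma_\lambda=\prod_{\tau\in\T_0}\prod_{k\leq r_\tau}(k!)^{c_{\tau,k}(\lambda)}.\]
If $p^{m+1}$ divides both $\gamma_\lambda$ and $\gamma_{\lambda'}$, then both operators vanish modulo $p^{m+1}$. This can only occur if $p\leq r_\tau$ for some $\tau$. We show that there are no other congruences when (iii) fails.

We use one further fact. The $\mu$-ordinary locus is the nonvanishing locus of a Hasse invariant, which extends to a section of an ample line bundle on the minimal compactification \cite[Theorem 1.1]{GN}. Hence $\CS$ is open in an affine formal scheme.

\begin{prop}\label{prop-sharp}
Let $\lambda,\lambda'$ be simple weights with $\Theta^\lambda\equiv\Theta^{\lambda'}\bmod p^{m+1}$ on $V^N$. Then either \textup{(iii)} holds for all $\tau$ and $k$, or $p^{m+1}$ divides both $\gamma_\lambda$ and $\gamma_{\lambda'}$.
\end{prop}

\begin{proof}
Let $\alpha$ run over the triples $(\tau,i,j)$ with $i,j\leq r_\tau$, where $(\tau,i,j)$ is identified with $(\tau^*,j,i)$. We first claim that if $P\in\F_p[X_\alpha]$ and $P(\theta)$ kills $V^N$ modulo $p$, then $P$ vanishes at every $\F$-point $(a_\alpha)$ with $a_\alpha^p=a_{\sigma\alpha}$.

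Replacing a factor $X_\alpha^p$ in a monomial by $X_{\sigma\alpha}$ lowers its degree. It changes neither the value of $P$ at such a point nor, by Proposition \ref{prop-frob}, the operator $P(\theta)$. So we may assume that all exponents in $P$ are less than $p$, and we show that then $P=0$. Otherwise, let $c\prod X_\alpha^{n_\alpha}$ be a nonzero term of highest degree, and fix $z\in\Ig(\F)$. The $\theta_\alpha$ are linearly independent at $z$, by (B). Since $\CS$ is open in an affine formal scheme, there are $f_\alpha\in H^0(\CS,\CO_\CS)\subset V^N$ with $f_\alpha(z)=0$ and $(\theta_\alpha f_\beta)(z)=\delta_{\alpha\beta}$. The value of $P(\theta)\bigl(\prod f_\alpha^{n_\alpha}\bigr)$ at $z$ is $c\prod n_\alpha!\neq0$, a contradiction. This proves the claim.

Now suppose that $p^{m+1}$ does not divide both $\gamma_\lambda$ and $\gamma_{\lambda'}$. Cancelling their common power of $p$ gives $\gamma P_\lambda(\theta)\equiv\gamma'P_{\lambda'}(\theta)\bmod p$ on $V^N$, with $\gamma,\gamma'$ not both divisible by $p$. Fix $\tau$, an index $k\leq r_\tau$, and $\zeta\in\F_{q_\tau}^\times$. Apply the claim at the point given by identity matrices, except that $a_{(\sigma^j\tau,k,k)}=\zeta^{p^j}$ for all $j$. We obtain
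\[\gamma\,\zeta^{\sum_jp^j\lambda_{\sigma^j\tau,k}}=\gamma'\,\zeta^{\sum_jp^j\lambda'_{\sigma^j\tau,k}}\quad\text{in }\F,\]
with both sums over $0\leq j<h_\tau$. Taking $\zeta=1$ shows that $\gamma\equiv\gamma'\not\equiv0$. Taking $\zeta$ to be a generator then gives (iii).
\end{proof}

\begin{example}\label{ex}
Suppose $r_\tau\geq1$ and $h_\tau\geq2$. For instance, let $F_0$ be real quadratic with $p$ inert, and take signature $(1,1)$ at both real places. Let $\lambda_\tau=\lambda_{\tau^*}=(p^m)$ and $\lambda'_\tau=\lambda'_{\tau^*}=(p^{m+1})$, with all other components zero. These weights are simple, are congruent modulo $p^m(p-1)$, and satisfy (ii). But $\gamma_\lambda=\gamma_{\lambda'}=1$ and (iii) fails, so the two operators on $V^N$ are not congruent even modulo $p$. Indeed, they reduce to the linearly independent vector fields $\theta_{\sigma^m\tau,11}$ and $\theta_{\sigma^{m+1}\tau,11}$.
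\end{example}

\subsection{Families}

Since $V$ is $p$-adically complete, Theorems \ref{thm-exist} and \ref{thm-cong} immediately give the following.

\begin{cor}
Let $\lambda_1,\lambda_2,\dots$ be simple weights whose characters converge to a character $\chi$ of $T$. Suppose that, for each $m$, any two sufficiently late terms satisfy \textup{(i)--(iii)}. Then the $\Theta^{\lambda_i}$ converge uniformly on $V$ to an operator $\Theta^\chi$, which maps $V^N[\chi']$ into $V^N[\chi\chi']$ for every character $\chi'$.
\end{cor}

\begin{rmk}
Our argument concerns polynomials in the $\theta_{\tau,ij}$ with integral coefficients, and their limits. It does not yield the action of the larger function algebras of \cite{GHH}, or the interpolation obtained there in the directions of non-multiplicative formal groups.
\end{rmk}

\begin{thebibliography}{EFMV18}

\bibitem[AI21]{AI}
F.~Andreatta and A.~Iovita, \emph{Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms}, Duke Math. J. \textbf{170} (2021).

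\bibitem[BBM82]{BBM}
P.~Berthelot, L.~Breen, and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[dSG19]{dSG}
E.~de Shalit and E.~Z. Goren, \emph{Theta operators on unitary Shimura varieties}, Algebra Number Theory \textbf{13} (2019), no.~8.

\bibitem[EFMV18]{EFMV}
E.~Eischen, J.~Fintzen, E.~Mantovan, and I.~Varma, \emph{Differential operators and families of automorphic forms on unitary groups of arbitrary signature}, Doc. Math. \textbf{23} (2018); arXiv:1511.06771.

\bibitem[EM21]{EM}
E.~Eischen and E.~Mantovan, \emph{$p$-adic families of automorphic forms in the $\mu$-ordinary setting}, Amer. J. Math. \textbf{143} (2021). Statements and numbering are cited from arXiv:1710.01864.

\bibitem[GN17]{GN}
W.~Goldring and M.-H. Nicole, \emph{The $\mu$-ordinary Hasse invariant of unitary Shimura varieties}, J. Reine Angew. Math. \textbf{728} (2017), 137--151.

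\bibitem[GdS22]{GdS}
E.~Z. Goren and E.~de Shalit, \emph{Foliations on Shimura varieties in positive characteristic}, arXiv:2205.00702.

\bibitem[GHH26]{GHH}
A.~Graham, P.~van Hoften, and S.~Howe, \emph{$p$-adic Maass--Shimura operators on $\mu$-ordinary Igusa varieties}, arXiv:2607.07427.

\bibitem[GPR23]{GPR}
A.~Graham, V.~Pilloni, and J.~Rodrigues Jacinto, \emph{$p$-adic interpolation of Gauss--Manin connections on nearly overconvergent modular forms and $p$-adic $L$-functions}, arXiv:2311.14438.

\bibitem[Hoc55]{Hoch}
G.~Hochschild, \emph{Simple algebras with purely inseparable splitting fields of exponent $1$}, Trans. Amer. Math. Soc. \textbf{79} (1955), 477--489.

\bibitem[How20]{Howe}
S.~Howe, \emph{A unipotent circle action on $p$-adic modular forms}, Trans. Amer. Math. Soc. Ser. B \textbf{7} (2020); arXiv:2003.11129.

\bibitem[Kat72]{KatzPC}
N.~M. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

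\bibitem[Kat73]{KatzDwork}
N.~M. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, Exp. 409, Lecture Notes in Math. 317, Springer, 1973.

\bibitem[Kat78]{KatzCM}
N.~M. Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. \textbf{49} (1978), 199--297.

\bibitem[Kot92]{Kottwitz}
R.~E. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. \textbf{5} (1992), 373--444.

\bibitem[Lan13]{Lan}
K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, London Math. Soc. Monographs 36, Princeton University Press, 2013.

\bibitem[Man05]{Mantovan}
E.~Mantovan, \emph{On the cohomology of certain PEL-type Shimura varieties}, Duke Math. J. \textbf{129} (2005), 573--610.

\bibitem[Moo04]{Moonen}
B.~Moonen, \emph{Serre--Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 223--269.

\bibitem[Ort26]{Ortiz}
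M.~Ortiz, \emph{Theta operators on Hodge type Shimura varieties}, arXiv:2601.11260.

\end{thebibliography}
\end{document}
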